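\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\ue}{u^\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\sign}{sign}

\title[It\^o processes as Kru\v{z}kov constants]
{Stochastic conservation laws and\\ It\^o processes as Kru\v{z}kov constants}
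\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Karlsen and
Storr\o{}sten for conservation laws with multiplicative noise. Their entropy
condition is shown to imply an inequality in which the Kru\v{z}kov constant is
an It\^o process. By density, this need only be checked for step coefficients.
Uniqueness then follows from an estimate of Kuznetsov type, and no solution,
exact or approximate, is differentiated in the sense of Malliavin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conservation laws with a random source describe transport under uncertain
forcing. Their solutions develop shocks, so an entropy condition must be part of
the notion of solution. Without noise, Kru\v{z}kov \cite{Kruzkov} proved
uniqueness by inserting the values of one solution, as constants, into the entropy
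inequalities of another. With noise, these values are random and may depend on the
future, which puts the substitution outside the It\^o calculus.

We study the Cauchy problem
\begin{equation}\label{eq:SCL}
 \left\{\begin{aligned}
 du+\nabla\cdot f(u)\,dt&=\int_Z\sigma(x,u,z)\,W(dt,dz)
   &&\text{in }\Pi_T=(0,T)\times\R^d,\\
 u(0,\cdot)&=u^0 &&\text{in }\R^d,
 \end{aligned}\right.
\end{equation}
on a stochastic basis $(\Omega,\F,\{\F_t\},P)$ satisfying the usual conditions.
Here $(Z,\mu)$ is a separable $\sigma$-finite measure space, and $W$ is an
$\{\F_t\}$-white noise with intensity $dt\otimes d\mu$, that is, a cylindrical
Wiener process on $U=L^2(Z)$. The datum $u^0$ is $\F_0$-measurable. The standing
hypotheses are
\begin{equation}\label{Af}
 f\in C^1(\R;\R^d),\qquad L:=\sup\abs{f'}<\infty, \tag{$\mathcal A_f$}
\end{equation}
and that $\sigma$ is measurable with
\begin{equation}\label{As}
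 \abs{\sigma(x,a,z)-\sigma(x,c,z)}\le M(z)\abs{a-c},\quad
 \abs{\sigma(x,a,z)}\le M(z)(1+\abs a) \tag{$\mathcal A_\sigma$}
\end{equation}
for some $M\in U$. We regard $\sigma(x,a)=\sigma(x,a,\cdot)$ as an element of $U$,
whose norm and inner product are written $\abs{\,\cdot\,}$ and $\inner\cdot\cdot$.

Kim \cite{Kim} treated additive noise by a change of unknown. For multiplicative
noise, the difficulty is to recover the covariation of the two solutions being
compared. Feng and Nualart \cite{FN} did so through an additional ``strong''
entropy condition, which must then be verified for the solution one constructs;
see also \cite{BM,CDK,DGG}. Bauzet, Vallet, and Wittbold \cite{BVW} instead
compared an entropy solution with the viscous approximation, and estimated the
resulting anticipating term directly. Debussche and Vovelle \cite{DV} used the
kinetic formulation. Their comparison rests on a kinetic measure, one-sided limits
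in time, and a product formula for processes that may jump; see \cite{DoV} and,
for a recent use of the method, \cite{LZ}.

Karlsen and Storr\o{}sten \cite{KS} allowed the Kru\v{z}kov constant to be a
Malliavin differentiable random variable, and proved existence and uniqueness
under this condition. Formally, the covariation appears at once, because the
Malliavin derivative $D_tu(\tau)$ tends to $\sigma(u(t))$ as $\tau\downarrow t$.
To justify this, they prove that the viscous solution is Malliavin differentiable,
derive a linear stochastic PDE for its derivative, and study the initial trace for
that equation.

Our aim is to prove their result, \cite[Theorems~4.1 and~5.1]{KS}, without this
analysis. We first describe the idea informally. Let $v$ be a smooth solution, let
$(S,Q)$ be an entropy pair, and let $dV=b\,dt+\inner h{dW}$. It\^o's formula gives,
with equality,
\begin{equation}\label{eq:idea}
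\begin{split}
 &E\bigl[\partial_tS(v-V)+\nabla\cdot Q(v,V)\bigr]\\
 &\qquad\le E\bigl[\tfrac12S''(v-V)\abs{\sigma(x,v)-h}^2-S'(v-V)b\bigr].
\end{split}
\end{equation}
This inequality already contains the covariation, inside the square. It contains no
Malliavin derivative, so it is preserved under $L^2$ limits of $(b,h)$. To prove it
for an entropy solution, we may therefore take $b$ and $h$ to be step processes with
smooth values. For these, $D_tV_\tau=h_t$ holds \emph{exactly} when $\tau$ is
slightly larger than $t$, and \eqref{eq:idea} follows by dominated convergence
(Lemma~\ref{lem:key}).

Once \eqref{eq:idea} is known, we take for $V$ the viscous solution at a point $y$
and at the same time $t$. Only the space variable is doubled, and the remaining
estimates are elementary. They show that every Young measure-valued entropy solution
is the strong limit of the viscous solutions, which gives uniqueness. We need no
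strong entropy condition, kinetic measure, or time trace of an entropy solution,
not even at $t=0$. Nor do we need an anticipating It\^o formula, or any regularity
of the viscous solution beyond the energy space.

Several ingredients are borrowed. The solution concept, the weighted spaces, and the
use of $D_tV_\tau$, $\tau\downarrow t$, to complete the square come from \cite{KS}.
Comparison with the viscous solution comes from \cite{BVW}, and the form of the
estimate from Kuznetsov \cite{Kuznetsov}. The averaging over constants in
Lemma~\ref{lem:visc} is a device from the theory of strong entropy solutions
\cite{FN,DGG}. It\^o test processes occur in the definition of stochastic variational
inequalities \cite{BR,GR}, with a squared Hilbert norm in place of $S$, and in the
relative energy inequality for compressible fluids \cite{BFH}. What we have not seen
elsewhere is the derivation of \eqref{eq:idea} from the entropy condition by
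reduction to step processes.

Section~\ref{sec:entropy} recalls the notion of solution, and
Section~\ref{sec:viscous} derives the entropy inequalities for the viscous problem.
Existence is proved in Section~\ref{sec:existence} and uniqueness in
Section~\ref{sec:uniqueness}. Apart from basic measure theory and It\^o calculus, we
use only the textbook results stated in Section~\ref{sec:appendix}.

\section{Entropy solutions}\label{sec:entropy}

Let $J\ge0$ be a smooth even function of integral one, supported in the unit ball of
$\R$ or $\R^d$, and let $J_r$ be the associated mollifier. On $\R$ we also use
$J_r^+(s)=J_r(s-r)$, which vanishes outside $(0,2r)$.

Let $\mathfrak N$ be the class of nonzero $\phi\in C^1(\R^d)\cap L^1(\R^d)$ with
$\abs{\nabla\phi}\le C_\phi\phi$ for some $C_\phi>0$. The space $L^p(\R^d,\phi)$ has
the norm $\norm u_{p,\phi}=(\int\abs u^p\phi\,dx)^{1/p}$. Any such weight is positive,
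and $\log\phi$ is Lipschitz. Hence $\phi\star J$ is comparable to $\phi$ and defines
the same spaces. After this replacement we may assume that
\begin{equation}\label{eq:weight}
 \phi\in C^\infty(\R^d),\qquad \abs{\nabla\phi}+\abs{\Delta\phi}\le C\phi.
\end{equation}

Let $\mathscr E$ consist of the convex $S\in C^2(\R)$ with $S\ge0$, $S(0)=0$, and
$S''$ of compact support. Then $S'$ and $S''$ are bounded. The corresponding flux is
\[
 Q(a,c)=\int_c^aS'(\xi-c)f'(\xi)\,d\xi,\qquad\text{so that}\qquad
 \abs{Q(a,c)}\le LS(a-c).
\]

For $e\in L^2(0,T;U)$ put $W(e)=\int_0^T\inner{e_t}{dW_t}$. A \emph{smooth random
variable} is a finite sum of terms $G=\xi\,g(W(e_1),\dots,W(e_n))$, where $\xi$ is
bounded and $\F_0$-measurable and $g\in C_b^\infty(\R^n)$. The Malliavin derivative
of such a term is
\[
 D_tG=\xi\sum_i\partial_ig(W(e_1),\dots,W(e_n))\,e_i(t)\in U.
\]
The space $\D^{1,2}$ is the closure of the smooth variables under the norm
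$(E[G^2+\int_0^T\abs{D_tG}^2dt])^{1/2}$. It contains $L^2(\Omega,\F_0)$, on which
$D=0$.

We call a smooth variable \emph{$s$-smooth} if all the $e_i$ vanish after time $s$.
Its derivative then vanishes for $t>s$. The $s$-smooth variables are dense in
$L^2(\Omega,\G_s)$, where $\G_s\subset\F_s$ is generated by $\F_0$ and the noise up
to time $s$.

\begin{remark}
When $\F_0$ is trivial, $\D^{1,2}$ is the usual space of \cite{Nualart}. For random
data, $\F_0$-measurable variables have to be admitted, and \cite[Lemma~2.3]{KS} does
so in choosing $V=u^0(y)$. Otherwise, with $f=0$, $\sigma=0$, and $u^0$ a symmetric
random sign, the entropy condition could not distinguish $u^0$ from $-u^0$.
\end{remark}

We write $dX=d\alpha\,dx\,dt$ for integration over $\Pi_T\times(0,1)$. Given
$v=v(t,x,\alpha,\omega)$ and a datum $v^0$, set
\begin{align*}
 \Ent[S,\test,V](v)&=E\int_{\R^d}S(v^0-V)\test(0,x)\,dx\\
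 &\quad+E\int\bigl\{S(v-V)\partial_t\test+Q(v,V)\cdot\nabla\test\bigr\}\,dX\\
 &\quad+E\int S''(v-V)\Bigl(\tfrac12\abs{\sigma(x,v)}^2
      -\inner{\sigma(x,v)}{D_tV}\Bigr)\test\,dX.
\end{align*}
By a \emph{test function} we mean a nonnegative element of
$C_c^\infty([0,T)\times\R^d)$.

\begin{definition}[{\cite[Definitions~2.1 and~2.2]{KS}}]\label{def:sol}
Let $v^0\in L^2(\Omega,\F_0;L^2(\R^d,\phi))$. An $\{\F_t\}$-predictable process
$v\in L^2(\Omega\times(0,T);L^2(\R^d\times(0,1),\phi))$ is a \emph{Young
measure-valued entropy solution} of \eqref{eq:SCL} with datum $v^0$ if
\[
 \Ent[S,\test,V](v)\ge0
\]
for all $S\in\mathscr E$, all test functions $\test$, and all $V\in\D^{1,2}$. It is
an \emph{entropy solution} if, in addition, it does not depend on $\alpha$.
\end{definition}

We often use Vitali's theorem in the following form. On a finite measure space, if an
integrand is continuous and of at most quadratic growth in some of its arguments, and
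these arguments converge in $L^2$, then the integrand converges in $L^1$.

\section{The viscous approximation}\label{sec:viscous}

Let $u^0\in L^2(\Omega,\F_0;L^2(\R^d,\phi))$ and $0<\varepsilon\le1$, and consider
\begin{equation}\label{eq:visc}
 d\ue=\bigl(\varepsilon\Delta\ue-\nabla\cdot f(\ue)\bigr)dt
      +\inner{\sigma(x,\ue)}{dW},\qquad \ue(0)=u^0.
\end{equation}

\subsection{Well-posedness and mollification}
Take $\mathcal H=L^2(\R^d,\phi)$, $\mathcal V=H^1(\R^d,\phi)$, and
\[
 \inner{A(u)}w=\int_{\R^d}(f(u)-\varepsilon\nabla u)\cdot\nabla(w\phi)\,dx,
 \qquad B(u)e=\inner{\sigma(\cdot,u)}e.
\]
By \eqref{Af} and \eqref{As}, $A$ and $B$ have the Lipschitz properties required in
Theorem~\ref{thm:var}. With $w=u-\tilde u$,
\begin{align*}
 \inner{A(u)-A(\tilde u)}w
 &\le\int_{\R^d}\bigl(-\varepsilon\abs{\nabla w}^2+C\abs w\abs{\nabla w}+Cw^2\bigr)\phi\,dx\\
 &\le-\tfrac\varepsilon2\norm w_{\mathcal V}^2+C_\varepsilon\norm w_{\mathcal H}^2.
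\end{align*}
We apply that theorem with the filtration $\{\G_t\}$. It gives a unique
$\{\G_t\}$-predictable weak solution
\[
 \ue\in L^2(\Omega;C([0,T];\mathcal H))\cap L^2(\Omega\times(0,T);\mathcal V).
\]
By Duhamel's formula, this is also the mild solution used in \cite{KS}.

Fix $\varepsilon$, and put $u_\theta=J_\theta\star\ue$ and
$h_\theta=J_\theta\star\sigma(\cdot,\ue)$, with convolution in space. For each $x$,
$u_\theta(\cdot,x)$ is a real It\^o process with square integrable
$\{\G_t\}$-predictable coefficients:
\begin{equation}\label{eq:moll}
 du_\theta=b_\theta\,dt+\inner{h_\theta}{dW},\qquad
 b_\theta=\varepsilon\Delta u_\theta-\nabla\cdot f(u_\theta)+\rho_\theta,
\end{equation}
where $\rho_\theta=f'(u_\theta)\cdot\nabla u_\theta
-J_\theta\star(f'(\ue)\cdot\nabla\ue)$. The gradient $\nabla\ue$ is locally square
integrable, and $f'$ is bounded and continuous. Hence, as $\theta\downarrow0$,
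\begin{equation}\label{eq:conv}
 u_\theta\to\ue,\qquad h_\theta\to\sigma(\cdot,\ue),\qquad\rho_\theta\to0
 \qquad\text{in }L^2(\Omega\times(0,T)\times K)
\end{equation}
for every compact $K$. Also $u_\theta(0)\to u^0$ in $L^2(\Omega\times K)$. For
$S\in\mathscr E$ and $c\in\R$, the chain rule and $S''\ge0$ give the pointwise bound
\begin{equation}\label{eq:chain}
 S'(u_\theta-c)\,b_\theta\le\varepsilon\Delta S(u_\theta-c)
   -\nabla\cdot Q(u_\theta,c)+\norm{S'}_\infty\abs{\rho_\theta}.
\end{equation}

\subsection{Entropy inequalities}
For $S\in\mathscr E$, a test function $\test$, and $c\in\R$, define
\begin{align*}
 \Lambda(c)&=\int_{\R^d}S(u^0-c)\test(0,x)\,dx
   +\iint_{\Pi_T}S(\ue-c)(\partial_t\test+\varepsilon\Delta\test)\,dxdt\\
 &\quad+\iint_{\Pi_T}\Bigl\{Q(\ue,c)\cdot\nabla\test
   +\tfrac12S''(\ue-c)\abs{\sigma(x,\ue)}^2\test\Bigr\}\,dxdt,\\
 m_t(c)&=\int_{\R^d}S'(\ue-c)\,\sigma(x,\ue)\,\test\,dx\in U.
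\end{align*}

\begin{lemma}\label{lem:visc}
For each $c\in\R$,
\begin{equation}\label{eq:const}
 \Lambda(c)+\int_0^T\inner{m_t(c)}{dW_t}\ge0\qquad\text{almost surely}.
\end{equation}
For each $V\in\D^{1,2}$,
\begin{equation}\label{eq:random}
 \Ent[S,\test,V](\ue)+\varepsilon E\iint_{\Pi_T}S(\ue-V)\Delta\test\,dxdt\ge0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (constants).} Apply It\^o's formula to $S(u_\theta-c)\test$ for fixed
$x$. Bound the drift by \eqref{eq:chain}, and integrate by parts in $x$. Letting
$\theta\downarrow0$ gives \eqref{eq:const}, by \eqref{eq:conv}, Vitali's theorem, and
the It\^o isometry.

\emph{Step 2 (random variables).} Multiply \eqref{eq:const} by $J_\eta(V-c)\ge0$ and
take expectations. By Lemma~\ref{lem:mall},
\[
 E\Bigl[J_\eta(V-c)\Lambda(c)+J_\eta'(V-c)\int_0^T\inner{D_tV}{m_t(c)}\,dt\Bigr]\ge0.
\]
Integrate over $c\in\R$, by parts in the second term:
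\[
 E\int_\R J_\eta(V-c)\Bigl\{\Lambda(c)
   +\int_0^T\inner{D_tV}{\partial_cm_t(c)}\,dt\Bigr\}\,dc\ge0.
\]
Here $\partial_cm_t(c)=-\int S''(\ue-c)\sigma(x,\ue)\test\,dx$. The expression in
braces is continuous in $c$. For $\abs{c-V}\le1$ it is bounded by a constant times
the integrable variable
\[
 1+\abs V+\norm{u^0}_{2,\phi}^2
 +\int_0^T\bigl(\norm{\ue(t)}_{2,\phi}^2+\abs{D_tV}^2\bigr)\,dt.
\]
Dominated convergence as $\eta\downarrow0$ gives \eqref{eq:random}.
\end{proof}

\begin{remark}
Step 2 uses only \eqref{eq:const}, predictability, and square integrability. With
$\varepsilon=0$, it shows that solutions defined by the usual almost sure
inequalities with constant $c$ satisfy Definition~\ref{def:sol}. The uniqueness
theorem below therefore covers them as well.
\end{remark}

\section{Existence of entropy solutions}\label{sec:existence}

Generalized limits are understood as in Theorem~\ref{thm:young}, on the space
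$\Omega\times\Pi_T$ with the finite measure $dP\,dt\,\phi\,dx$.

\begin{theorem}\label{thm:existence}
Assume \eqref{Af} and \eqref{As}. Let $\phi\in\mathfrak N$, $2\le p<\infty$, and
$u^0\in L^p(\Omega,\F_0;L^p(\R^d,\phi))$. Every sequence $\varepsilon_n\downarrow0$
has a subsequence along which $u^{\varepsilon_n}$ has a generalized limit. Each such
limit $u$ is a Young measure-valued entropy solution with datum $u^0$, and
$u\in L^p(\Omega\times(0,T);L^p(\R^d\times(0,1),\phi))$.
\end{theorem}

We first bound the moments independently of $\varepsilon$.

\begin{lemma}\label{lem:bounds}
Under these hypotheses, $E\norm{\ue(t)}_{p,\phi}^p\le C$ for all $t\in[0,T]$ and
$\varepsilon\in(0,1]$.
\end{lemma}

\begin{proof}
Define $S_R\in\mathscr E$ by $S_R''(a)=p(p-1)\abs a^{p-2}(1-\abs a/R)_+$. Then
$S_R(a)\uparrow\abs a^p$ as $R\uparrow\infty$. Since the cutoff is nonincreasing in
$\abs a$, we have $S_R(a)\ge\abs a^p(1-\abs a/R)_+$. Treating $\abs a\le1$ and
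$\abs a\ge1$ separately, we find
\[
 (1+\abs a)^2S_R''(a)\le4p(p-1)\bigl(1+S_R(a)\bigr).
\]
Take expectations in \eqref{eq:const} with $S=S_R$ and $c=0$. By \eqref{eq:weight}
and a cutoff in $x$, we may use $\test(s,x)=\chi(s)\phi(x)$, and then let $\chi$
approach the indicator of $[0,t]$. Since $\abs{Q(a,0)}\le LS_R(a)$, the continuous
function $Y(t)=E\int S_R(\ue(t))\phi\,dx$ satisfies
\[
 Y(t)\le E\norm{u^0}_{p,\phi}^p+C\int_0^t(1+Y(s))\,ds,
\]
with $C$ independent of $R$ and $\varepsilon$. Apply Gr\"onwall's inequality and let
$R\uparrow\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\emph{Step 1 (the limit).} Lemma~\ref{lem:bounds} and Theorem~\ref{thm:young} give a
subsequence with a Young measure $\nu$ and a generalized limit $u$. Taking
$\Psi=\min(\abs a^p,N)$ in \eqref{eq:young} and letting $N\uparrow\infty$ proves the
$L^p$ bound.

For $g\in C_0(\R)$, the function $\int g\,d\nu$ is the weak $L^2$ limit of the
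predictable functions $g(u^{\varepsilon_n})$. Predictable functions form a closed
subspace, so it is predictable too. Using a countable dense set of such $g$, we see
that $\nu$, and hence $u$, has a predictable version.

\emph{Step 2 (the inequality).} Fix $S$, $\test$, and $V\in\D^{1,2}$. The second term
of \eqref{eq:random} is $O(\varepsilon)$. The factor $S''(\ue-V)$ vanishes unless
$\abs{\ue}\le\abs V+C$. Hence the space-time integrand of $\Ent[S,\test,V](\ue)$,
divided by $\phi$, is bounded in absolute value by
\[
 C\bigl(\abs{\ue}+1+V^2+\abs{D_tV}^2\bigr).
\]
This family is uniformly integrable by Lemma~\ref{lem:bounds}. Thus \eqref{eq:young}
applies, and \eqref{eq:random} becomes $\Ent[S,\test,V](u)\ge0$ in the limit.
\end{proof}

\section{Uniqueness of entropy solutions}\label{sec:uniqueness}

We now add the regularity hypothesis of \cite{KS}, in its weaker, local form. There
is $\kappa\in(0,1/2]$ such that, for each compact $K\subset\R^d$ and some $M_K\in U$,
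\begin{equation}\label{As1}
 \abs{\sigma(x,a,z)-\sigma(y,a,z)}\le M_K(z)\abs{x-y}^{\kappa+1/2}(1+\abs a),
 \quad x,y\in K. \tag{$\mathcal A_{\sigma,1}$}
\end{equation}

\begin{theorem}\label{thm:uniqueness}
Assume \eqref{Af}, \eqref{As}, and \eqref{As1}. Let $\phi\in\mathfrak N$ and
$u^0\in L^2(\Omega,\F_0;L^2(\R^d,\phi))$. Let $u$ be a generalized limit from
Theorem~\ref{thm:existence}, and let $v$ be any Young measure-valued entropy solution
with datum $u^0$. Then
\[
 u(t,x,\alpha)=v(t,x,\beta)\qquad\text{for almost every }(t,x,\alpha,\beta,\omega),
\]
and $\hat u=\int_0^1u\,d\alpha$ is the only entropy solution of \eqref{eq:SCL}.
Moreover, the whole family $\ue$ converges to $\hat u$ in
$L^1(\Omega\times(0,T);L^1(\R^d,\phi))$.
\end{theorem}

The proof rests on the following rigorous form of \eqref{eq:idea}.

\begin{lemma}[It\^o processes as Kru\v{z}kov constants]\label{lem:key}
Assume \eqref{Af} and \eqref{As}, and let $v$ be a Young measure-valued entropy
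solution with datum $v^0$. Let
\[
 V_t=V_0+\int_0^tb_s\,ds+\int_0^t\inner{h_s}{dW_s},
\]
where $V_0\in L^2(\Omega,\F_0)$, and where $b\in L^2(\Omega\times(0,T))$ and
$h\in L^2(\Omega\times(0,T);U)$ are $\{\G_t\}$-predictable. Then, for every
$S\in\mathscr E$ and every test function $\test$,
\begin{equation}\label{eq:key}
\begin{split}
 0&\le E\int_{\R^d}S(v^0-V_0)\test(0,x)\,dx\\
 &\quad+E\int\bigl\{S(v-V_t)\partial_t\test+Q(v,V_t)\cdot\nabla\test\bigr\}\,dX\\
 &\quad+E\int\Bigl\{\tfrac12S''(v-V_t)\abs{\sigma(x,v)-h_t}^2
     -S'(v-V_t)b_t\Bigr\}\test\,dX.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (reduction to step processes).} If $(b,h)$ converges in $L^2$, so does
$V$. By Vitali's theorem, the right side of \eqref{eq:key} is therefore continuous in
$(b,h)$. By density, we may assume that there are a partition $0=t_0<\dots<t_n=T$ and
finitely many $e_k\in U$ such that
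\[
 b_t=b^i,\qquad h_t=\sum_kh^{ik}e_k\qquad\text{for }t_i<t\le t_{i+1},
\]
where $b^i$ and $h^{ik}$ are $t_i$-smooth. For $t_i\le\tau\le t_{i+1}$ we then have
\[
 V_\tau=V_{t_i}+(\tau-t_i)b^i+\sum_kh^{ik}\,W(\mathbf 1_{(t_i,\tau]}e_k).
\]
By induction on $i$ and Lemma~\ref{lem:mall}(ii), $V_\tau\in\D^{1,2}$, and the
derivatives $D_tV_{t_i}$, $D_tb^i$, $D_th^{ik}$ vanish for $t>t_i$. Hence
\begin{equation}\label{eq:exact}
 D_tV_\tau=h_\tau=h_t\quad\text{and}\quad b_\tau=b_t,
 \qquad\text{whenever }t_i<t<\tau\le t_{i+1}.
\end{equation}
The same finite formula shows that
\begin{equation}\label{eq:dom}
 \sup_{0\le\tau\le T}\bigl(\abs{V_\tau}+\abs{D_tV_\tau}+\abs{b_\tau}+\abs{h_\tau}\bigr)
 \in L^2(\Omega\times(0,T)).
\end{equation}

\emph{Step 2 (proof for step processes).} Let $\lambda>0$ be so small that $\test$
vanishes for $t\ge T-2\lambda$. For each $\tau\in(0,T)$, use
Definition~\ref{def:sol} with the variable $V_\tau$ and the test function
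$\test(t,x)J_\lambda^+(\tau-t)$. Then integrate over $\tau$.

Consider the term in which $\partial_t$ falls on $J_\lambda^+$. For almost every
fixed $(t,x,\alpha)$, the variable $v=v(t,x,\alpha)$ lies in $L^2(\Omega,\F_t)$. So
the ordinary It\^o formula applies to $\tau\mapsto S(v-V_\tau)$ on $[t,T]$. Since
$J_\lambda^+(\tau-t)$ vanishes unless $t<\tau<t+2\lambda$, integration by parts gives
\begin{align*}
 &-\int_0^T(J_\lambda^+)'(\tau-t)\,E\,S(v-V_\tau)\,d\tau\\
 &\qquad=\int_0^TJ_\lambda^+(\tau-t)\,
   E\Bigl[\tfrac12S''(v-V_\tau)\abs{h_\tau}^2-S'(v-V_\tau)b_\tau\Bigr]d\tau.
\end{align*}
The integrated entropy inequality therefore reads
\begin{align*}
 0&\le E\int_{\R^d}\int_0^TJ_\lambda^+(\tau)\,S(v^0-V_\tau)\test(0,x)\,d\tau\,dx\\
  &\quad+E\int\!\!\int_0^TJ_\lambda^+(\tau-t)\,I(\tau)\,d\tau\,dX,
\end{align*}
where
\begin{align*}
 I(\tau)&=S(v-V_\tau)\partial_t\test+Q(v,V_\tau)\cdot\nabla\test
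          -S'(v-V_\tau)b_\tau\test\\
 &\quad+\tfrac12S''(v-V_\tau)\Bigl(\abs{\sigma(x,v)}^2
          -2\inner{\sigma(x,v)}{D_tV_\tau}+\abs{h_\tau}^2\Bigr)\test.
\end{align*}
Note that $v$ is always evaluated at time $t$; only $V$, $b$, and $h$ depend on
$\tau$. If $t$ is not a partition point, then \eqref{eq:exact} and the continuity of
$V$ show that $I(\tau)$ tends to the $dX$-integrand of \eqref{eq:key} as
$\tau\downarrow t$. Likewise $V_\tau\to V_0$ as $\tau\downarrow0$. By \eqref{eq:dom},
dominated convergence applies as $\lambda\downarrow0$ and gives \eqref{eq:key}.
\end{proof}

We apply the lemma to the viscous solution. Let $q(a,c)=\sign(a-c)(f(a)-f(c))$. This
function is symmetric and Lipschitz, and $\abs{q(a,c)}\le L\abs{a-c}$.

\begin{proposition}[Kuznetsov estimate]\label{prop:kuz}
Assume \eqref{Af}, \eqref{As}, and \eqref{As1}. Let $v$ be a Young measure-valued
entropy solution with datum $v^0$, let $\ue$ solve \eqref{eq:visc}, and let $\psi$ be
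a test function. Write $v=v(t,x,\alpha)$, $\ue=\ue(t,y)$, and $\psi=\psi(t,x)$. Then
\begin{equation}\label{eq:kuz}
\begin{split}
 &-E\iint\bigl\{\abs{v-\ue}\partial_t\psi+q(v,\ue)\cdot\nabla\psi\bigr\}
     J_r(x-y)\,dy\,dX\\
 &\quad\le E\iint\abs{v^0(x)-u^0(y)}\psi(0,x)J_r(x-y)\,dy\,dx
     +C\Bigl(r^\kappa+\frac\varepsilon{r^2}\Bigr),
\end{split}
\end{equation}
with $C$ independent of $r,\varepsilon\in(0,1]$.
\end{proposition}

\begin{proof}
For $0<\delta\le1$, let $S\in\mathscr E$ be the even function with $S''=2J_\delta$.
The difference $S'-\sign$ is bounded by one and vanishes outside $[-\delta,\delta]$.
Consequently,
\begin{equation}\label{eq:approx}
 \bigl|S(a)-\abs a\bigr|\le\delta,\qquad\abs{Q(a,c)-q(a,c)}\le L\delta,\qquad
 S''\le\frac C\delta\mathbf 1_{[-\delta,\delta]}.
\end{equation}

For fixed $y$, apply Lemma~\ref{lem:key} to the process $V_t=u_\theta(t,y)$ of
\eqref{eq:moll} and to $\test=\psi(t,x)J_r(x-y)$. Since $S'$ is odd and $v$ does not
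depend on $y$, \eqref{eq:chain} with $c=v$ gives
\[
 -S'(v-u_\theta)b_\theta\le\varepsilon\Delta_yS(u_\theta-v)
   -\nabla_y\cdot Q(u_\theta,v)+\abs{\rho_\theta}.
\]
Integrate by parts in $y$, and let $\theta\downarrow0$ using \eqref{eq:conv} and
Vitali's theorem. We obtain
\begin{align*}
 0&\le E\iint S(v^0(x)-u^0(y))\,\test|_{t=0}\,dy\,dx
     +E\iint S(v-\ue)\,\partial_t\test\,dy\,dX\\
 &\quad+E\iint\bigl\{Q(v,\ue)\cdot\nabla_x\test
     +Q(\ue,v)\cdot\nabla_y\test\bigr\}\,dy\,dX\\
 &\quad+\varepsilon E\iint S(v-\ue)\,\Delta_y\test\,dy\,dX\\
 &\quad+\tfrac12E\iint S''(v-\ue)\abs{\sigma(x,v)-\sigma(y,\ue)}^2\test\,dy\,dX.
\end{align*}

We estimate the four lines with \eqref{eq:approx}. In the first, replacing $S$ by
$\abs{\,\cdot\,}$ costs at most $C\delta$. In the second, replacing both fluxes by
$q(v,\ue)$ costs at most $C\delta/r$, and
$(\nabla_x+\nabla_y)\test=J_r(x-y)\nabla\psi$. The third line is at most
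$C\varepsilon/r^2$, by Lemma~\ref{lem:bounds}. In the fourth, the integrand vanishes
unless $\abs{v-\ue}\le\delta$, $\abs{x-y}\le r$, and $x,y$ lie in a compact set
determined by $\psi$. At such points, \eqref{As1} and \eqref{As} give
\[
 \abs{\sigma(x,v)-\sigma(y,\ue)}\le Cr^{\kappa+1/2}(1+\abs v)+C\delta,
\]
so this line is at most $C(r^{2\kappa+1}/\delta+\delta)$. The choice
$\delta=r^{1+\kappa}$ yields \eqref{eq:kuz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Fix $T'<T$ and $N>0$, and let $B_N$ be the ball of radius $N$ about the origin.
Choose nonincreasing functions $\chi\in C_c^\infty([0,T))$ and
$g\in C_c^\infty([0,\infty))$ with $\chi'=-1$ on $[0,T']$ and $g=1$ on $[0,N+1+LT]$.
Then $\psi(t,x)=\chi(t)g(\abs x+Lt)$ is a test function, and
\[
 -\partial_t\psi-L\abs{\nabla\psi}=-\chi'(t)\,g(\abs x+Lt)
 \ge\mathbf 1_{[0,T']\times B_{N+1}}(t,x).
\]
Insert $\psi$ in \eqref{eq:kuz} with $v^0=u^0$. Use $\abs{q(a,c)}\le L\abs{a-c}$ and
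\[
 \abs{v(t,y,\alpha)-\ue(t,y)}\le\abs{v(t,x,\alpha)-\ue(t,y)}
   +\abs{v(t,y,\alpha)-v(t,x,\alpha)}.
\]
Since $\int_{B_{N+1}}J_r(x-y)\,dx=1$ for $y\in B_N$, we get
\[
 E\int_0^{T'}\!\!\int_{B_N}\int_0^1\abs{v(t,y,\alpha)-\ue(t,y)}\,d\alpha\,dy\,dt
 \le\varpi(r)+C\Bigl(r^\kappa+\frac\varepsilon{r^2}\Bigr).
\]
Here $\varpi(r)$ collects the local integrals of $\abs{u^0(x)-u^0(y)}$ and
$\abs{v(t,y,\alpha)-v(t,x,\alpha)}$ against $J_r(x-y)$. It does not depend on
$\varepsilon$, and it tends to zero with $r$ by continuity of translations in $L^1$.
Letting $\varepsilon\downarrow0$ and then $r\downarrow0$ shows that
\[
 \ue\to v\quad\text{in }L^1\bigl(\Omega\times(0,T')\times B_N\times(0,1)\bigr)
 \qquad\text{for all }T'<T,\ N>0.
\]

The family $\ue$ depends neither on $\alpha$ nor on the choice of $v$. Hence all Young
measure-valued entropy solutions with datum $u^0$ coincide and are independent of
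$\alpha$. By Theorem~\ref{thm:existence}, $u$ is one of them, so $\hat u$ is the
unique entropy solution. Finally, $\ue\to\hat u$ in measure for $dP\,dt\,\phi\,dx$,
and Lemma~\ref{lem:bounds} upgrades this to convergence in $L^1$.
\end{proof}

The same estimate compares solutions with different data; cf.\
\cite[Proposition~5.5]{KS}.

\begin{corollary}[Kato inequality]
Under the hypotheses of Theorem~\ref{thm:uniqueness}, let $u$ and $v$ be the entropy
solutions with data $u^0$ and $v^0$. For every test function $\psi$,
\[
 -E\iint_{\Pi_T}\bigl\{\abs{u-v}\partial_t\psi+q(u,v)\cdot\nabla\psi\bigr\}\,dxdt
 \le E\int_{\R^d}\abs{u^0-v^0}\psi(0,x)\,dx.
\]
\end{corollary}

\begin{proof}
Let $\varepsilon\downarrow0$ in \eqref{eq:kuz}, using $\ue\to u$. Then let
$r\downarrow0$, using the Lipschitz continuity of $q$ and continuity of translations.
\end{proof}

\section{Appendix}\label{sec:appendix}

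We state the standard results used above.

\subsection{Malliavin calculus}
\begin{lemma}\label{lem:mall}
Let $V\in\D^{1,2}$.
\begin{itemize}
\item[(i)] If $g\in C^1(\R)$ has a bounded derivative, then $g(V)\in\D^{1,2}$ and
$Dg(V)=g'(V)DV$.
\item[(ii)] If $G$ is smooth and $e\in L^2(0,T;U)$, then $GW(e)\in\D^{1,2}$ and
$D(GW(e))=W(e)DG+Ge$.
\item[(iii)] If $h\in L^2(\Omega\times(0,T);U)$ is $\{\F_t\}$-predictable, then
\[
 E\Bigl[V\int_0^T\inner{h_t}{dW_t}\Bigr]=E\int_0^T\inner{D_tV}{h_t}\,dt.
\]
\end{itemize}
\end{lemma}

See \cite[\S\S1.2--1.3]{Nualart}. The $\F_0$-measurable factors are independent of $W$
and act as parameters. The filtration in (iii) may be larger than $\{\G_t\}$. Indeed,
by density it suffices to take $V$ smooth and $h=\xi\mathbf 1_{(s,s']}e$, with
$e\in U$ and $\xi$ bounded and $\F_s$-measurable. The formula is then Gaussian
integration by parts, conditionally on $\F_s$.

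\subsection{Parabolic equations}
The following is a special case of \cite[Theorem~4.2.4]{LR}.

\begin{theorem}\label{thm:var}
Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of separable
Hilbert spaces. Let $A:\mathcal V\to\mathcal V^*$ be Lipschitz, and let $B$ be a
Lipschitz map from $\mathcal H$ into the Hilbert--Schmidt operators $U\to\mathcal H$.
Suppose that, for some $c,C>0$,
\[
 \inner{A(u)-A(\tilde u)}{u-\tilde u}
 \le-c\norm{u-\tilde u}_{\mathcal V}^2+C\norm{u-\tilde u}_{\mathcal H}^2.
\]
Then for each $u^0\in L^2(\Omega,\F_0;\mathcal H)$ the problem
$du=A(u)\,dt+B(u)\,dW$, $u(0)=u^0$, has a unique adapted solution in
$L^2(\Omega;C([0,T];\mathcal H))\cap L^2(\Omega\times(0,T);\mathcal V)$.
\end{theorem}

\subsection{Young measures}
For the next theorem see \cite{Balder,Valadier}.

\begin{theorem}\label{thm:young}
Let $\{u_n\}$ be bounded in $L^1$ of a finite measure space $(Y,\mathscr A,m)$. There
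are a subsequence and a measurable family $\{\nu_y\}_{y\in Y}$ of probability measures
on $\R$ with the following property. If $\Psi(a,y)$ is continuous in $a$ and measurable
in $y$, and $\{\Psi(u_n,\cdot)\}$ is uniformly integrable, then along the subsequence
\begin{equation}\label{eq:young}
 \int_Y\Psi(u_n(y),y)\,dm\to\int_Y\int_\R\Psi(a,y)\,d\nu_y(a)\,dm.
\end{equation}
\end{theorem}

The \emph{generalized limit} of the subsequence is the quantile function
\[
 u(y,\alpha)=\inf\{a:\nu_y((-\infty,a])>\alpha\},\qquad0<\alpha<1.
\]
It maps Lebesgue measure on $(0,1)$ to $\nu_y$, so the inner integral in
\eqref{eq:young} equals $\int_0^1\Psi(u(y,\alpha),y)\,d\alpha$. It is jointly measurable
for any $\sigma$-algebra on $Y$ that makes $\nu$ measurable, because $\{u<a\}$ is the
union of the sets $\{\nu_y((-\infty,a'])>\alpha\}$ over rational $a'<a$.

\end{document}
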